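\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{{\bf Density of critical signed graphs: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beaudou, Haxell, Nurse, Sen, and Wang proved that a simple signed graph on $n$ vertices which is critical for circular $3$-coloring has at least $\frac{3n-1}{2}$ edges. We give a short proof that uses no reducible configurations, case analysis, or discharging. If there are too few edges, then minimizing a weighted sum of squares produces a real-valued coloring that can be rounded to a proper one. The minimization is adapted from recent work on circular flows. The proof applies to circular $\frac pq$-coloring for all $p$ and $q$, and so it also yields the theorem of Dvo\v{r}\'ak and Postle on $C_5$-critical graphs.
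\end{abstract}

\section{Introduction}

The minimal obstructions to a coloring problem are called its \emph{critical} graphs, and a lower bound on their number of edges gives a coloring theorem for sparse graphs. For example, Kostochka and Yancey~\cite{KY14} showed that a minimal non-$3$-colorable graph on $n$ vertices has at least $\frac{5n-2}{3}$ edges, and deduced Gr\"otzsch's theorem. This paper concerns the corresponding bound for signed graphs.

A \emph{signed graph} $(G,\sigma)$ consists of a finite graph $G$, in which loops and parallel edges are allowed, and a sign $\sigma(e)\in\{+,-\}$ on each edge. A \emph{digon} is a pair of parallel edges of opposite signs. We use the circular colorings of Naserasr, Wang, and Zhu~\cite{NWZ21}. Let $p\geq 2q$ be positive integers with $p$ even, and write $\|t\|$ for the distance from a real number $t$ to the nearest multiple of $p$. Put $s_e=0$ if the edge $e$ is positive and $s_e=\frac p2$ if it is negative. A \emph{$(p,q)$-coloring} is a mapping $\varphi:V(G)\to\mathbb{Z}$, whose values matter only modulo $p$, such that
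\begin{equation}\label{eq:coloring}
\|\varphi(u)-\varphi(v)-s_e\|\geq q\qquad\text{for every edge } e=uv.
\end{equation}
If all edges are positive, this is the usual circular coloring of $G$, and in that case we also allow $p$ to be odd. Thus $s_e$ is always an integer.

A signed graph is \emph{$(p,q)$-critical} if it has no $(p,q)$-coloring while all its proper subgraphs have one. Circular $3$-colorability is the case $(p,q)=(6,2)$ (see Observation~\ref{obs:equiv}), and \emph{$3$-critical} means $(6,2)$-critical. Our purpose is to give a short proof of the following theorem of Beaudou, Haxell, Nurse, Sen, and Wang.

\begin{theorem}{\rm \cite{BHNSW24}}\label{thm:main}
Every $3$-critical signed graph $(G,\sigma)$ with no digon and no positive loop satisfies $$|E(G)|\geq \frac{3|V(G)|-1}{2}.$$
\end{theorem}

In~\cite{BHNSW24}, digons and positive loops are excluded as part of the definition of criticality. The proof there applies the potential method to a minimum counterexample, rules out a long list of configurations, and ends with discharging. We obtain the theorem from an inequality whose proof does not examine the neighborhood of any vertex.

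\begin{theorem}\label{thm:general}
If a $(p,q)$-critical signed graph has $n\geq 2$ vertices and $m$ edges, then $$\frac p2\cdot\frac{n-1}{m}\leq q-\frac1n.$$
\end{theorem}

Each side of this inequality has a meaning. If real colors are allowed, then in a critical signed graph every edge can be made either to satisfy~(\ref{eq:coloring}) or to have distance at least $\frac p2\cdot\frac{n-1}{m}$ there. On the other hand, rounding to integers repairs any shortfall of less than $\frac1n$.

\paragraph{Homomorphisms.}
Theorem~\ref{thm:main} is also stated in~\cite{BHNSW24} in terms of homomorphisms. To \emph{switch} at a vertex is to reverse the signs of the non-loop edges at that vertex. A \emph{homomorphism} of one signed graph to another is a vertex mapping which, after suitable switchings in the first, sends each edge to an edge of the same sign~\cite{NRS15}. Let $C_3^*$ be the all-positive triangle with a negative loop added at every vertex. By Observation~\ref{obs:equiv}, the signed graphs in Theorem~\ref{thm:main} are exactly the $C_3^*$-critical signed graphs of~\cite{BHNSW24}, so we prove both formulations.

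\medskip
Subsection~\ref{subsec:context} describes the earlier work that we draw on. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof} proves both theorems. The one result quoted in the proof is the matrix-tree theorem. Section~\ref{sec:tight} treats tightness and other values of $p$ and $q$.

\subsection{Further context}\label{subsec:context}

By Euler's formula, a planar or projective-planar graph with $n$ vertices and girth at least $6$ has at most $\frac{3(n-1)}{2}$ edges. As observed in~\cite{BHNSW24}, Theorem~\ref{thm:main} therefore makes such a graph circular $3$-colorable under every signature. Similar applications motivated the density bounds of Dvo\v{r}\'ak and Postle~\cite{DP17} for homomorphisms to $C_5$ and of Postle and Smith-Roberge~\cite{PS22} for $C_7$. Both were proved by the potential method and discharging.

Our method comes instead from the theory of flows. Building on a lattice-coset method of Alon, Buci\'c, and Davies, Jafari obtained circular flows from fractional packings of spanning trees; see~\cite{J26}, and~\cite{N26} for the history. The paper~\cite{J26} also contains density bounds for $3$-flow-critical graphs. Naserasr~\cite{N26} presented the argument in terms of weighted spanning trees and minimum energy. Through plane duality he derived coloring theorems for signed planar graphs, which strengthen the planar case of the application above.

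Lemmas~\ref{lem:weights} and~\ref{lem:energy} below are the coloring counterparts of~\cite[Section~3]{N26}, and the idea behind them belongs to that line of work. Lemma~\ref{lem:weights} is also a special case of the theorem on radial isotropic position (see Barthe~\cite{B98} and Forster~\cite{F02}). Coloring a proper subgraph and then collapsing it is a familiar step from~\cite{KY14,BHNSW24}, and the contraction we choose is one that attains the strength of the graph (see~\cite{CGHL92}). What we add is that the energy argument can be run on the vertex colors of an arbitrary graph, and that one contraction and one rounding then give the exact bound of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Circular colorings of signed graphs}

The following known equivalences (see~\cite{NWZ21}) serve only to match our definitions with those of~\cite{BHNSW24}.

\begin{observation}\label{obs:equiv}
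For a signed graph, the following are equivalent: {\rm (i)} it has a $(p,q)$-coloring with $\frac pq\leq3$; {\rm (ii)} it has a $(6,2)$-coloring; {\rm (iii)} it has a homomorphism to $C_3^*$.
\end{observation}

\begin{proof}
If $\varphi$ is as in (i), then $6\varphi/p$ satisfies~(\ref{eq:coloring}) for the pair $(6,2)$. Rounding its values down changes each difference by less than $1$, and so gives (ii). The converse is trivial. Next, switching at a vertex and adding $3$ to its color preserves $(6,2)$-colorings. Hence (ii) holds if and only if, after switching, there is a $(6,2)$-coloring with colors in $\{0,2,4\}$. For these colors, (\ref{eq:coloring}) says that the ends of a positive edge differ and the ends of a negative edge agree, which is (iii).
\end{proof}

\subsection*{Contractions and spanning trees}

Let $H$ be a connected graph with at least one edge, and put
$$\lambda(H)=\frac{|V(H)|-1}{|E(H)|}.$$
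For $A\subseteq E(H)$, let $r(A)$ be the largest number of edges of a forest contained in $A$. When we contract $A$ we keep all other edges, even those that become loops or parallel edges. So $H/A$ has $|V(H)|-r(A)$ vertices and $|E(H)|-|A|$ edges.

\begin{definition}\label{def:uniform}
A connected graph $H$ with at least two vertices is \emph{strictly uniform} if every nonempty $A\subsetneq E(H)$ satisfies $\lambda(H/A)<\lambda(H)$, or equivalently, $r(A)>\lambda(H)|A|$.
\end{definition}

Orient the edges of $H$ arbitrarily and choose a root vertex. We regard the functions $x:V(H)\to\mathbb{R}$ that vanish at the root as vectors in $\mathbb{R}^{|V(H)|-1}$. For an edge $e=uv$, let $d_e$ be the vector such that $d_e^{\top}x=x(u)-x(v)$ for all $x$. Given positive weights $c_e$ on the edges, the (reduced) \emph{Laplacian} is the symmetric matrix
$$L=\sum_{e\in E(H)}c_e\,d_ed_e^{\top}.$$
Kirchhoff's matrix-tree theorem states that
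\begin{equation}\label{eq:tree}
\det L=\sum_{T}\prod_{e\in T}c_e,
\end{equation}
where $T$ ranges over the spanning trees of $H$. In particular, $L$ is invertible.

\section{Density of critical signed graphs}\label{sec:proof}

In the next two lemmas, $H$ is a strictly uniform graph and $\lambda=\lambda(H)$. We first choose weights under which all edges behave alike.

\begin{lemma}\label{lem:weights}
There are positive weights $c_e$ such that $c_e\,d_e^{\top}L^{-1}d_e=\lambda$ for every edge $e$ of $H$.
\end{lemma}

\begin{proof}
For $\theta\in\mathbb{R}^{E(H)}$, take $c_e=\exp(\theta_e)$ and define
$$f(\theta)=\log\det L-\lambda\sum_e\theta_e.$$
Then
$$\frac{\partial f}{\partial\theta_e}=\operatorname{tr}\big(L^{-1}c_e\,d_ed_e^{\top}\big)-\lambda=c_e\,d_e^{\top}L^{-1}d_e-\lambda,$$
so it suffices to show that $f$ attains a minimum. Since $L$ has $|V(H)|-1=\lambda|E(H)|$ rows, adding the same constant to all $\theta_e$ does not change $f$. We may therefore restrict $f$ to the closed set on which $\min_e\theta_e=0$.

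For such a $\theta$, let $\mu=\max_e\theta_e$ and $A_t=\{e:\theta_e>t\}$. Build a spanning tree $T$ greedily, scanning the edges in nonincreasing order of $\theta_e$. It contains exactly $r(A_t)$ edges of each $A_t$. Keeping only the term of $T$ in~(\ref{eq:tree}), we get
$$f(\theta)\geq\sum_{e\in T}\theta_e-\lambda\sum_e\theta_e=\int_0^{\mu}\big(r(A_t)-\lambda|A_t|\big)\,dt.$$
For $0\leq t<\mu$, the set $A_t$ is a nonempty proper subset of $E(H)$, so the integrand is a positive integer multiple of $1/|E(H)|$. Thus $f(\theta)\geq\mu/|E(H)|$. Hence $f$ tends to infinity with $\theta$ on our closed set, and it attains a minimum.
\end{proof}

With these weights, least squares gives a real-valued coloring of $H$.

\begin{lemma}\label{lem:energy}
For any real numbers $b_e$, $e\in E(H)$, there is a mapping $x:V(H)\to\mathbb{R}$ such that $\|x(u)-x(v)-b_e\|\geq\frac p2\lambda$ for every edge $e=uv$.
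\end{lemma}

\begin{proof}
Take the weights of Lemma~\ref{lem:weights}. The function
$$\mathcal{E}(x)=\sum_e c_e\,\big\|d_e^{\top}x-b_e-\tfrac p2\big\|^2$$
is continuous and has period $p$ in each coordinate, so it is minimized by some $x$. Let $h_e\in[-\frac p2,\frac p2]$ be congruent to $d_e^{\top}x-b_e-\frac p2$ modulo $p$. Then $\|d_e^{\top}x-b_e\|=\frac p2-|h_e|$, so we must show that $|h_e|\leq\frac p2(1-\lambda)$.

Fix an edge $a$. For every vector $y$ and every $t\in\{0,p,-p\}$, we have
$$c_a(h_a+d_a^{\top}y+t)^2+\sum_{e\neq a}c_e(h_e+d_e^{\top}y)^2\ \geq\ \mathcal{E}(x+y)\ \geq\ \mathcal{E}(x)=\sum_e c_eh_e^2.$$
When $t=0$, the left side is thus smallest at $y=0$, which gives $\sum_e c_eh_ed_e=0$. Using this identity and expanding the squares, the inequality becomes
$$y^{\top}Ly+c_a\big(2th_a+2t\,d_a^{\top}y+t^2\big)\geq0.$$
Now take $y=-tc_aL^{-1}d_a$. By the choice of the weights, $d_a^{\top}y=-t\lambda$ and $y^{\top}Ly=c_at^2\lambda$. Hence $2th_a+(1-\lambda)t^2\geq0$, and the two choices $t=\pm p$ give $|h_a|\leq\frac p2(1-\lambda)$.
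\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $(G,\sigma)$ be $(p,q)$-critical, and hence connected. Orient its edges arbitrarily, and suppose that $\frac p2\cdot\frac{n-1}{m}>q-\frac1n$.

Among the sets $F\subsetneq E(G)$ that maximize $\lambda(G/F)$, choose a largest one, and let $H=G/F$. The empty set is a candidate, so $\lambda(H)\geq\frac{n-1}{m}>0$. In particular, $H$ has at least two vertices, and it is strictly uniform by the choice of $F$.

By criticality, the spanning subgraph with edge set $F$ has a $(p,q)$-coloring $\varphi$. The components of this subgraph are the vertices of $H$, and we rotate the colors on each of them separately. Apply Lemma~\ref{lem:energy} to $H$ with $b_e=s_e-\varphi(u)+\varphi(v)$ for each edge $e=uv$ of $G$ outside $F$. Put $\psi(v)=\varphi(v)+x(\bar v)$, where $\bar v$ is the component containing $v$. The quantity $\|\psi(u)-\psi(v)-s_e\|$ is still at least $q$ if $e\in F$, and it is at least $\frac p2\lambda(H)$ if $e\notin F$. Therefore
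\begin{equation}\label{eq:almost}
\|\psi(u)-\psi(v)-s_e\|>q-\frac1n\qquad\text{for every edge $e=uv$ of $G$.}
\end{equation}

It remains to round. The $n$ values of $\psi$ leave a gap of length at least $\frac1n$ on the circle $\mathbb{R}/\mathbb{Z}$. After adding a constant to $\psi$, we may thus assume that all their fractional parts lie in $[0,1-\frac1n]$. Replacing $\psi$ by $\lfloor\psi\rfloor$ then changes each difference $\psi(u)-\psi(v)$ by at most $1-\frac1n$. The left side of~(\ref{eq:almost}) becomes an integer greater than $q-1$. So $\lfloor\psi\rfloor$ is a $(p,q)$-coloring of $(G,\sigma)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices and $m$ edges. On at most two vertices, only a digon or a positive loop can prevent a $(6,2)$-coloring, so $n\geq3$. Theorem~\ref{thm:general} with $(p,q)=(6,2)$ gives
$$2m\geq\frac{6n(n-1)}{2n-1}=3n-2+\frac{n-2}{2n-1}>3n-2.$$
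As $2m$ is an integer, $2m\geq3n-1$.
\end{proof}

\section{Tightness and discussion}\label{sec:tight}

Equality holds in Theorem~\ref{thm:general} for the digon with $(p,q)=(6,2)$, for the all-positive $K_{p+1}$ with $q=1$, and for the all-positive $C_{2k-1}$ with $(p,q)=(2k+1,k)$ and $k\geq2$. Equality in Theorem~\ref{thm:main} is attained by a signed graph on five vertices~\cite{BHNSW24}. For general $p$ and $q$, we have the following linear bound.

\begin{corollary}\label{cor:linear}
If a $(p,q)$-critical signed graph with $n\geq2$ vertices and $m$ edges is not a cycle (a digon counts as a cycle), then $2qm\geq p(n-1)+3$.
\end{corollary}

\begin{proof}
A coloring always extends to a vertex of degree $1$, so the graph has minimum degree at least $2$. It is connected and is not a cycle, so $m>n$. Theorem~\ref{thm:general} now gives $2qm\geq p(n-1)+\frac{2m}{n}>p(n-1)+2$.
\end{proof}

A $(2k+1,k)$-coloring of an ordinary graph is a homomorphism to $C_{2k+1}$. For $k=2$, the corollary gives $m\geq\frac{5n-2}{4}$ for every simple $C_5$-critical graph other than the triangle, which is the bound of~\cite{DP17}. For $k=3$, it gives $m\geq\frac{7n-4}{6}$, which exceeds the bound $\frac{17n-2}{15}$ of~\cite{PS22} when $n>16$.

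The pairs $(p,q)=(2\ell,\ell-1)$ correspond to the signed targets $C_\ell^*$ discussed in~\cite{BHNSW24}. For them, the leading coefficient $\frac{p}{2q}=\frac{\ell}{\ell-1}$ is best possible for every $\ell\geq3$. To see this, we extend the construction given in~\cite{BHNSW24} for $\ell=3$. Take an all-negative cycle $C$ of odd length $k\geq3$. For each edge $uv$ of $C$, add a new path $P_{uv}$ from $u$ to $v$ with $\ell-1$ edges, exactly one of them positive. The result has $k(\ell-1)$ vertices and $k\ell$ edges.

Modulo $2\ell$, a negative edge permits the color differences $-1,0,1$, and a positive edge permits $\ell-1,\ell,\ell+1$. So colors on $u$ and $v$ extend to $P_{uv}$ if and only if they are distinct. A coloring of the whole graph would therefore change parity along every edge of $C$, which is impossible. If an edge of $P_{uv}$ is deleted, color the path $C-uv$ by $0,1,0,1,\ldots,0$. If $uv$ is deleted, color this path by $0,1,2,1,2,\ldots,1,2$. Both colorings extend to all remaining vertices, so the signed graph is $(2\ell,\ell-1)$-critical.

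For ordinary graphs and $(p,q)=(3,1)$, in contrast, the coefficient $\frac32$ can be raised to $\frac53$ by~\cite{KY14}. This suggests the following question.

\begin{problem}
For which pairs $(p,q)$ are there arbitrarily large $(p,q)$-critical signed graphs with $n$ vertices and $\big(\frac{p}{2q}+o(1)\big)n$ edges?
\end{problem}

\end{document}
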